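# A provably ergodic Hamiltonian heat bath for the nonextensive thermostatistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite Hamiltonian thermostats for the Tsallis distribution, like those for the Gibbs distribution, rest on an ergodic hypothesis. We construct one that does not. The bath has two degrees of freedom and a power-law energy, and its coupling to the system is smooth and time reversible. We prove that, for a fast bath and every sufficiently small nonzero coupling, the flow on the whole energy shell is mixing and the physical variables follow exactly the $q$-canonical law. The only additional assumption is a regularity condition. We verify it for the harmonic oscillator with $0<q<2$ and for the Lennard-Jones fluid at every normalizable $q\le1$. After a modification confined to an arbitrarily improbable range of energies, ergodicity holds for every confining potential and every normalizable $q$, provided the allowed region is connected. A weakly coupled bath with one degree of freedom and closed orbits fails already for the oscillator.

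---

The thermostatistics of Tsallis [1] replaces the exponential weight of Boltzmann and Gibbs (BG) by a power law. Up to normalization, the distribution that extremizes the generalized entropy is

$$
f(H)=\chi^{1/(q-1)},\qquad \chi=1+\beta(q-1)(E-H), \tag{1}
$$

with $f=e^{\beta(E-H)}$ at $q=1$. A mechanical foundation for (1) has two parts. One must find a Hamiltonian whose microcanonical measure projects onto $f$, and one must show that its trajectories sample that measure.

The first part is well understood. A bath of constant heat capacity produces (1) [2], and so does a bath with a homogeneous Hamiltonian [3]. Andrade, Almeida, Moreira and Farias [4] obtained (1) from the thermostat of Nosé [5] by replacing its logarithmic potential with a power law. Other deterministic schemes produce (1) or more general weights [6], and logarithmic oscillators produce the BG weight [7]. All of these works assume ergodicity.

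That assumption is often false. Invariant tori have been proved to exist for the Nosé-Hoover oscillator [8] and for many other single thermostats, including that of Winkler, on which the oscillator example of Ref. [4] is based [9]. For the deterministic thermostats that appear to be ergodic, the evidence is numerical [10]. Proofs are available when noise is added [11] or when the bath is an infinite field [12]. We know of no finite Hamiltonian bath that has been proved to thermalize a general mechanical system, even at $q=1$. In this letter we construct such a bath, give the proof, and apply it to the two systems simulated in Ref. [4].

Several ingredients come from earlier work. The use of a small, fast, chaotic system as a reservoir goes back to the adiabatic analyses of Ref. [13]. The closest rigorous result is that of Shub and Wilkinson [14], who perturbed products of symplectic maps with Anosov maps on closed manifolds into ergodic maps. Related constructions give topological transitivity [15]. These results do not produce a prescribed energy distribution, and they do not cover our energy shells, which are not compact. Our proof uses the scattering map along homoclinic orbits [16], a theorem of Burns and Wilkinson [17], and Coudène's form of the Hopf argument [18].

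Let $z=(x,p)$ and $H(z)=\sum_{i=1}^g p_i^2/2m_i+\Phi(x)$. The position $x$ ranges over $\mathbb R^g$ or a periodic box, from which a closed set of singularities may be removed. We take $\Phi$ smooth and *confining*, meaning that the sets $\{H\le\text{const}\}$ are compact. Let $q>0$ and $\beta>0$. Put $E_c=E+1/[\beta(q-1)]$ if $q>1$ and $E_c=\infty$ otherwise. We assume throughout that the allowed region $U=\{H<E_c\}$ is nonempty and connected, that $\chi>0$ on $U$, and that $\int_U f\,dz<\infty$. Connectedness is needed for any continuous trajectory in $U$ to sample (1).

The bath is a particle with position $y$ and momentum $P\neq0$ on a closed orientable surface $\Sigma$ of curvature $-1$. We choose $\Sigma$ to contain two disjoint closed geodesics $\Gamma_0$ and $\Gamma_1$, of lengths $1$ and $\sqrt2$. Gluing two pairs of pants gives such a surface [19]. The extended Hamiltonian is

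$$
H_q=H(z)+h(s),\qquad h(s)=\frac1\alpha\,\frac{s^\gamma-1}{\gamma},\qquad s=\frac{|P|}{\kappa\sqrt{\Lambda}}, \tag{2}
$$

where $\alpha=\beta q/2$ and $\gamma=2(q-1)/q$, with $h=\alpha^{-1}\ln s$ at $q=1$. The constant $\kappa>0$ sets the time scale of the bath. The interaction enters through

$$
\Lambda(z,y)=1+\epsilon\sum_{j=0}^m b_j(y)\,G_j(z),\qquad \int_\Sigma b_j\,dy=0 . \tag{3}
$$

Thus the physical system deforms the metric of $\Sigma$ without changing its area. The functions $b_j$ and $G_j$, specified below, are smooth and bounded, and we take $|\epsilon|$ so small that $\Lambda\ge1/2$.

We first compute the microcanonical measure. On the shell $H_q=E$ we have $s=\sigma(H)$, where

$$
\sigma=f^{q/2},\qquad w\equiv-\frac{d\sigma}{dH}=\frac1{h'(\sigma)}=\alpha f^{1-q/2}. \tag{4}
$$

The shell is therefore $U\times S\Sigma$, where $S\Sigma$ is the space of pairs $\eta=(y,e)$ with $e=P/|P|$. In polar coordinates $dy\,dP=\kappa^2\Lambda\,s\,ds\,d\eta$. Integrating $\delta(H_q-E)$ over $s$ gives the probability measure

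$$
d\mu\propto\sigma w\,\Lambda\,dz\,d\eta=\alpha f(H)\,\Lambda\,dz\,d\eta . \tag{5}
$$

By (3), its marginal in $z$ is exactly proportional to $f(H)$, with no correction in $\epsilon$.

Write $X_G=\partial_pG\cdot\partial_x-\partial_xG\cdot\partial_p$. The physical variables obey

$$
\frac{dz}{dt}=X_H-\frac{\epsilon\,\sigma}{2w\Lambda}\sum_j b_jX_{G_j}. \tag{6}
$$

We introduce the arc length $\tau$ of the bath trajectory and a clock variable $r$ that records the real time. Hamilton's equations then read

$$
\begin{aligned}
\frac{dy}{d\tau}&=e, &\frac{dz}{d\tau}&=\kappa\sqrt\Lambda\,wX_H-\frac{\kappa\epsilon}{2\sqrt\Lambda}\sum_j b_j\,\sigma X_{G_j},\\
\frac{De}{d\tau}&=\tfrac12(\nabla_y\ln\Lambda)^\perp,\qquad &\frac{dr}{d\tau}&=\kappa\sqrt\Lambda\,w ,
\end{aligned} \tag{7}
$$

where $D$ is the covariant derivative and $\perp$ denotes the component normal to $e$. We need the following condition on the decay of $w$ at the edge of the allowed region.

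**(R)** *$U$ can be identified with an open subset of a closed manifold $M$ in such a way that $w(H)$ and $w(H)X_H$, extended by zero, are of class $C^2$ on $M$.*

We will check (R) in examples and then show how to dispense with it.

We now specify the functions $G_j$. Let $\xi_0=1$, and let $\xi_1,\dots,\xi_m$ be the coordinates $x_i$ or, in a periodic box, their fundamental sines and cosines. Set $G_j=u(H)\,\xi_j(x)$, with $u$ smooth, $u>0$ and $u'<0$. We require that $G_j$ and $\sigma X_{G_j}$, extended by zero, be $C^2$ on $M$, and that

$$
\frac\sigma w\,|X_{G_j}|\le1,\qquad \frac\sigma w\,|X_{G_j}H|\le\min(1,E_c-H). \tag{8}
$$

Such a $u$ always exists. Take $E_k\uparrow E_c$, and let $u_k=\exp[-1/(E_k-H)]$ for $H<E_k$ and $u_k=0$ otherwise. Each $u_k(H)$ has compact support in $U$, and the quantities to be controlled are linear in $u$. Hence $u=\sum_k\delta_ku_k$ works if the $\delta_k>0$ are small enough.

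With this choice $H_q$ is even under reversal of all momenta. By (8), Eq. (6) differs from Newton's equations by a term that is uniformly $O(\epsilon)$, and $H$ cannot reach $E_c$ in finite time. The real-time flow $T^t$ on the shell is therefore defined for all $t$, and it preserves $\mu$.

The functions $b_j$ depend on the system only through the number $m$. They are built so that certain geodesics are never deflected. Represent the universal cover of $\Sigma$ by the upper half-plane, with coordinate $\omega$, so that the imaginary axis covers $\Gamma_1$ and $\omega\mapsto e^{\sqrt2}\omega$ is a covering transformation. Let a lift of $\Gamma_0$ run from $a_-$ to $a_+$. These are nonzero real numbers, because lifts of different closed geodesics share no endpoint. Put $R=e^{n\sqrt2}$ with $n$ large, and let $c_+$, $c_-$ and $c_n$ be the projections to $\Sigma$ of the geodesics

$$
a_-\to\infty,\qquad 0\to a_+,\qquad a_-\to Ra_+ .
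$$

Then $c_+$ runs from $\Gamma_0$ to $\Gamma_1$, $c_-$ runs from $\Gamma_1$ to $\Gamma_0$, and each $c_n$ tends to $\Gamma_0$ at both ends.

The lift of $c_n$ is a semicircle with radius of order $R$. Its part in $|\omega|\le\sqrt R$ lies within hyperbolic distance $O(R^{-1/2})$ of the vertical line over $a_-$. The isometry $\omega\mapsto-R/\omega$ shows that the remaining part is equally close to the geodesic $0\to Ra_+$, which covers $c_-$. Hence the $c_n$ accumulate only on $c_\pm$, $\Gamma_0$ and $\Gamma_1$. Also, the tangent of $c_n$ at $|\omega|=\sqrt R$ approaches the tangents of $\Gamma_1$ as $n\to\infty$, whereas the tangents of any fixed $c_n$ stay away from them. Let $3\delta$ be the distance between $\Gamma_0$ and $\Gamma_1$. Passing to a subsequence, renumbered $n=1,2,\dots$, we may thus assume that the $c_n$ are distinct curves and that each goes farther than $2\delta$ from $\Gamma_0$.

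We call $\Gamma_0,\Gamma_1,c_\pm,c_1,c_2,\dots$ the *marked* geodesics. Their union is closed, and it remains closed if one $c_n$ is omitted from the list. They have only countably many crossings and self-crossings. Choose a point of $c_n$ that is none of these and is farther than $2\delta$ from $\Gamma_0$. Only a compact piece of $c_n$ is at distance $\ge\delta$ from $\Gamma_0$. A sufficiently small closed disk $D_n$ centered at the chosen point, of radius $\rho_n<\min(\delta,1/n)$, is therefore traversed exactly once by $c_n$, along a diameter, and misses all other marked geodesics. Let $D_0$ be a closed disk that misses all marked geodesics and is farther than $\delta$ from $\Gamma_0$.

For each $n\ge0$ take a nonzero smooth radial bump $\phi_n\ge0$ supported in $D_n$, with $\|\phi_n\|_{C^n}\le2^{-n}$. Define

$$
b_j=\sum_{n\ge1,\ n\equiv j\ (\mathrm{mod}\ m+1)}\phi_n\;-\;k_j\phi_0 , \tag{9}
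$$

where the constant $k_j$ makes the integral vanish. The $b_j$ are smooth and vanish within distance $\delta$ of $\Gamma_0$. Along a marked geodesic, $\nabla b_j$ has no normal component. By (7), a bath particle launched along a marked geodesic stays on it, whatever the physical system does.

We can now state the main result.

*Assume (R). There are $\kappa_0,\epsilon_0>0$ such that, for $0<\kappa<\kappa_0$ and $0<|\epsilon|<\epsilon_0$, the flow of (2) on the shell $H_q=E$ is mixing with respect to $\mu$. In particular, for every $A(z)$ that is integrable with weight $f$, and for almost every initial condition,*

$$
\lim_{t\to\infty}\frac1t\int_0^tA(z(t'))\,dt'=\frac{\int_UA\,f(H)\,dz}{\int_Uf(H)\,dz}. \tag{10}
$$

*For bounded $A$, the mean of $A(z(t))$ in any initial ensemble that has a density on the shell converges to the same value.*

We begin the proof by compactifying the clock. With $\theta=2\arctan r$ we have $\partial_r=(1+\cos\theta)\partial_\theta$, and $V=U\times\mathbb R$ becomes an open subset of $\hat M=M\times S^1$. By (R) and the choice of $u$, Eqs. (7) define a $C^2$ flow $F^\tau$ on the closed manifold $\hat M\times S\Sigma$. At $\kappa=\epsilon=0$ it is the identity on $\hat M$ times the geodesic flow. Its time-one map then contracts one direction by $e^{-1}$, expands one by $e$, and is isometric in the others. For small $\kappa$ and $\epsilon$ the map $F^1$ is $C^1$-close to this one. It is therefore partially hyperbolic and center bunched in the sense of Ref. [17], since both properties are $C^1$-open.

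We use three known facts about such maps. A set is called *saturated* for a foliation if it is a union of leaves.

(a) There are one-dimensional stable and unstable foliations, whose directions depend continuously on the map. Two points lie on the same stable (unstable) leaf if and only if the distance between their orbits is $O(e^{-|\tau|/2})$ as $\tau\to+\infty$ ($\tau\to-\infty$) [20].

(b) Both foliations are absolutely continuous: sliding along leaves from one smooth transversal to another preserves null sets [20].

(c) For a $C^2$, partially hyperbolic, center bunched diffeomorphism of a closed manifold, suppose that a measurable set agrees up to a null set with a stable-saturated set, and also with an unstable-saturated set. Then its Lebesgue density points form a set that is saturated for both foliations. This is Theorem 5.1 of Ref. [17], and it requires no invariant volume.

The invariant open set $\mathcal O=V\times S\Sigma$ is saturated for both foliations. Indeed, its complement is the union of the closed invariant manifolds $\{\theta=\pi\}$ and $\{z\}\times S^1\times S\Sigma$ with $z\notin U$. On each of them the flow is again a uniformly small perturbation of the identity times the geodesic flow. Each thus carries its own complete one-dimensional leaves, and by (a) these are leaves of the ambient foliations.

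To prove mixing it suffices to show that every weak limit $\psi$ of $A\circ T^{t_n}$, with $A\in L^2(\mu)$ real and $t_n\to\infty$, is constant. We first follow Ref. [18]. For points of the shell write $\zeta\sim_\pm\zeta'$ if $C(T^t\zeta)-C(T^t\zeta')\to0$ as $t\to\pm\infty$ for every continuous, compactly supported $C$. Let $L_\pm$ be the closed invariant subspace of $L^2(\mu)$ consisting of the functions that, outside a null set, take equal values at $\sim_\pm$ equivalent points.

By the Banach-Saks theorem, a weak limit of $C\circ T^{\pm t_n}$ is an almost everywhere limit of Cesàro means along a subsequence, so it lies in $L_\pm$. By approximation, the same is true with any $L^2$ function in place of $C$. Hence $\psi\in L_+$. Now write $A=A_1+A_2$ with $A_1\in L_-$ and $A_2\perp L_-$. We have $A_1\circ T^{t_n}\in L_-$, while

$$
\langle A_2\circ T^{t_n},C\rangle=\langle A_2,C\circ T^{-t_n}\rangle\to0 .
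$$

Hence $\psi\in L_-$ as well.

Next we relate these equivalences to the leaves of $F^\tau$. Let $(\zeta,r)$ and $(\zeta',r')$ be points of $\mathcal O$ on one stable leaf, and put $\zeta_0=T^{-r}\zeta$ and $\zeta_0'=T^{-r'}\zeta'$. Along the two orbits, $\zeta(\tau)=T^{r(\tau)}\zeta_0$ and $\zeta'(\tau)=T^{r'(\tau)}\zeta_0'$. Both clocks tend to infinity because $T^t$ is complete, and they grow at most linearly because $w$ is bounded. The identity

$$
|r-r'|=\Big|\sin\frac{\theta-\theta'}2\Big|\sqrt{(1+r^2)(1+r'^2)}
$$

and (a) then give $\Delta\equiv r'(\tau)-r(\tau)\to0$. With $t=r(\tau)$, uniform continuity of $C$ on $M\times S\Sigma$ gives $C(T^t\zeta_0)-C(T^{t+\Delta}\zeta_0')\to0$. Since also $\sup|C\circ T^\Delta-C|\to0$, we obtain $\zeta_0\sim_+\zeta_0'$. Unstable leaves give $\sim_-$ in the same way. Consequently the function

$$
\Psi(\zeta,r)=\psi(T^{-r}\zeta) \tag{11}
$$

on $\mathcal O$ is invariant under $F^\tau$ and, outside a null set, is constant along the leaves of both foliations.

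Suppose that $\psi$ is not constant. For some $a$, both $\{\Psi>a\}$ and $\{\Psi\le a\}$ have positive volume. Because $\mathcal O$ is saturated, (c) applies to both sets. Their density points in $\mathcal O$ form two disjoint sets $\mathcal B_1$ and $\mathcal B_2$ of positive volume, each invariant under $F^\tau$ and saturated for both foliations. Fix a vector $\eta_0$ on the orbit $\Gamma_0$ and define

$$
B_i=\{v\in V:\ (v,\eta_0)\in\mathcal B_i\},\qquad v=(z,r). \tag{12}
$$

We will reach a contradiction by showing that both $B_i$ have positive volume in $V$, and that $B_1$ has either zero or full volume.

For the first assertion, note that outside the disks $v$ evolves under the vector field

$$
Y=\kappa w\,(X_H+\partial_r), \tag{13}
$$

whose flow we denote by $Y^\tau$. Let $W\subset S\Sigma$ be the annulus formed by short stable horocycle arcs through the vectors of the orbit $\Gamma_0$. We take the arcs so short that geodesics starting in $W$ remain within $\delta$ of $\Gamma_0$. By (a), each set $\{v\}\times\text{arc}$ lies in a stable leaf. Every section of $\mathcal B_i$ over a point of $W$ is therefore of the form $Y^\tau B_i$.

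Unstable horocycles are transverse to $W$, and each is dense in $S\Sigma$ [21]. By compactness, every unstable horocycle arc of a certain fixed length crosses the central half of $W$. For small $\kappa$ and $\epsilon$, unstable leaves of $F^\tau$ stay $C^1$-close to these arcs over that length. Thus every unstable leaf crosses the hypersurface $\hat M\times W$ transversally. This is the last restriction on $\kappa_0$ and $\epsilon_0$. If $B_i$ were null, $\mathcal B_i$ would meet this hypersurface in a null set, and by (b) it would have zero volume. So both $B_i$ have positive volume.

For the second assertion, write $B=B_1$ and consider the sections of $\mathcal B_1$ over the vectors of the marked geodesics. Along a stretch that avoids the disks, these sections are transported by $Y^\tau$. Suppose two such vectors have geodesic orbits that converge to each other in the future, and meet no disk in the future. The same initial $v$ then has the same evolution over both. By (a) and saturation, the two sections are equal. The same holds for the past.

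It follows that all sections along $\Gamma_0$, $c_+$ and $\Gamma_1$ are images of $B$ under the flow of $Y$. So are the sections along $c_n$ before and after its passage through $D_n$. Going once around $\Gamma_0$ and once around $\Gamma_1$ gives $Y^1B=B$ and $Y^{\sqrt2}B=B$. Since $\mathbb Z+\sqrt2\,\mathbb Z$ is dense and $1_B\circ Y^\tau$ depends continuously on $\tau$ in $L^1_{\rm loc}$, we conclude that

$$
Y^\tau B=B\quad\text{up to a null set, for every }\tau . \tag{14}
$$

Hence the diffeomorphism $Q_n$ of $V$ that describes the passage of $c_n$ through $D_n$ preserves $B$ up to a null set. So does the scattering map $S_n=Y^{-\rho_n}Q_nY^{-\rho_n}$.

Fix $j$ and let $n\to\infty$ with $n\equiv j$ modulo $m+1$. During the passage, $-\rho_n\le\tau\le\rho_n$, we have $\Lambda=1+\epsilon\phi_nG_j$, and (7) gives

$$
\frac{dv}{d\tau}=Y+\phi_nZ_j+O(\phi_n^2),\qquad Z_j=\frac\epsilon2\left(G_jY-\kappa\sigma X_{G_j}\right). \tag{15}
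$$

The map $S_n$ is the evolution of $Y^{-\tau}v$ over this interval. Since $\rho_n\to0$ and $\max\phi_n\to0$, that evolution is generated by $\phi_n(c_n(\tau))\,[Z_j+o(1)]$. The error is uniform, together with its derivatives, on compact subsets of $V$. Because $\phi_n\ge0$, integration yields

$$
S_n=\mathrm{id}+I_n\,[Z_j+o(1)],\qquad I_n=\int\phi_n(c_n(\tau))\,d\tau>0, \tag{16}
$$

locally in $C^1$. For a smooth test function $C$ on $V$, the invariance of $B$ gives

$$
\int_B\left[(C\circ S_n)\det DS_n-C\right]dv=0 .
$$

Dividing by $I_n$ and passing to the limit, we get $\int_B\operatorname{div}(CZ_j)\,dv=0$. In other words, $Z_j1_B=0$ in the sense of distributions. By (14), also $Y1_B=0$.

The smooth vector fields that annihilate $1_B$ are closed under sums, multiplication by smooth functions, and commutators. Since $\epsilon\neq0$, Eq. (15) shows that they include every

$$
X_{G_j}=u\,X_{\xi_j}+u'\xi_j\,X_H .
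$$

Taking $j=0$ gives $X_H$, and then (13) gives $\partial_r$. The other values of $j$ give $X_{\xi_j}=-\nabla\xi_j\cdot\partial_p$, and hence every $\partial_{p_i}$. Finally, $[\partial_{p_i},X_H]=m_i^{-1}\partial_{x_i}$. All first derivatives of $1_B$ thus vanish on the connected set $V$, so $B$ has zero or full volume. This is the required contradiction. The flow is therefore mixing, and (10) follows from (5) and Birkhoff's theorem. ∎

We turn to condition (R). It holds for *every* confining potential when $1<q<2$ and $E_c$ is a regular value of $H$, which by Sard's theorem is the case for almost every $E$. In this range

$$
w\propto(E_c-H)^k,\qquad k=\frac{2-q}{2|q-1|}>0 . \tag{17}
$$

A collar of the boundary of $U$ is a product of the compact level set $\{H=E_c\}$ with an interval of values of $H$, and $X_H$ has no component along the interval. Use $\varrho=(E_c-H)^{1/l}$ as the coordinate on that interval, with an integer $l>2/k$. Let $M$ be the double of the resulting manifold with boundary. Then $X_H$ is smooth up to $\varrho=0$ and $w\propto\varrho^{lk}$ with $lk>2$, which gives (R).

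Consider now the harmonic oscillator $H=(x^2+p^2)/2$. The case $1<q<2$ has just been covered. For $0<q\le1$, let $M$ be the sphere, with the chart $z^*=z/|z|^2$ at infinity. There $X_H$ is still the smooth rotation field. If $q<1$, then $w$ is $|z^*|^{2k}$ times a smooth function, with $k$ as in (17), and $2k>2$. If $q=1$, then $w$ vanishes to all orders at $z^*=0$. The thermostated oscillator is thus mixing for every $0<q<2$. This includes all the values simulated in Ref. [4].

The oscillator also shows that the bath cannot be made smaller. Take a smooth bath with one degree of freedom, and suppose that some interval of its energies $E-H$, with $0<H<E_c$, corresponds to a compact region without equilibria. Its density of states is then the sum of the periods of finitely many closed orbits. To produce (1) at zero coupling, this sum must be proportional to $f(H)$. Since $f'\neq0$, at least one period has a nonzero derivative. The period of the oscillator is constant, so the frequency ratio varies along the shell. By the isoenergetic KAM theorem [22], invariant two-tori survive any fixed smooth coupling of sufficiently small strength $\epsilon$. Two nearby tori enclose an invariant part of the three-dimensional shell, and ergodicity fails.

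As a many-particle example, take $N\ge3$ Lennard-Jones particles in a three-dimensional periodic box, so that $g=3N$. The pair potential may be summed over images or smoothly truncated. The weight (1) is normalizable exactly when $q>1-2/g$. For $q\le1$, let $M$ be the product of the configuration torus with the momentum sphere, using $p/|p|^2$ as the chart at infinity. The region $U$ is the complement of the collisions and of $p=\infty$, and it is connected.

Let $q<1$, and let $d$ be the smallest distance between particles. Then $\chi$ is comparable to $1+|p|^2+d^{-12}$. We have $w=\alpha\chi^{-k}$, and the components of $X_H$ are $O(\chi^{13/12})$. Each derivative in the charts of $M$ multiplies these bounds by at most $O(d^{-1})$ or $O(1+|p|)$, and hence by $O(\chi^{1/2})$. The derivatives of $w$ and $wX_H$ of order $n\le2$ are therefore

$$
O\!\left(\chi^{-(k-25/12)}\,\chi^{-(2-n)/2}\right). \tag{18}
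$$

Moreover, $\chi^{-1/2}$ is bounded by a constant times the distance to $M\setminus U$. The extensions by zero are thus $C^2$ whenever $k>25/12$. Normalizability already implies $k>1/2+g/4\ge11/4$. For $q=1$ the same estimates apply with $\chi$ replaced by $1+H-\min H$, and $w$ decays exponentially.

The fluid is therefore mixing throughout $1-2/(3N)<q\le1$. It is also mixing for $1<q<2$ when $E_c$ is regular and $U$ is connected. For $N=108$ the lower limit is $161/162\approx0.9938$. Reference [4] reports unstable trajectories below $q\approx0.9940$. With (2), every trajectory exists for all time, and the range of validity extends down to the point where (1) ceases to be normalizable.

Finally, we remove (R). Let $H$ be any confining Hamiltonian, and let $f(H)$ be any smooth, positive, integrable weight on a connected region $U=\{H<E_c\}$. This includes (1) with $q\ge2$. The proof did not use the power-law form of $h$. It used only that $\sigma=h^{-1}(E-H)$ and $w=-\sigma'$ are positive, that $\sigma w$ is integrable, and that (R) holds.

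Embed $U$ in the $2g$-sphere, or in the torus times the $g$-sphere. The series used to construct $u$ provides a function $\tilde u>0$, with $\tilde u'<0$ and $\tilde u\to0$ at $E_c$, such that $w=-\tilde u'$ satisfies (R) and $\tilde u\tilde u'$ is integrable over $U$. Given $E_0<E_c$, choose a smooth $\tilde f>0$ that equals $f$ for $H\le E_0$ and equals $-\tilde u\tilde u'$ near $E_c$. Define $\sigma$ and $h$ by

$$
\sigma(H)^2=2\int_H^{E_c}\tilde f(H')\,dH',\qquad h(\sigma(H))=E-H .
$$

Then $\sigma w=\tilde f$, and $\sigma=\tilde u$ near $E_c$. For small $\kappa$ and $\epsilon\ne0$, the flow of $H+h(s)$ is thus mixing, with marginal $\tilde f$. Now apply a Poincaré transformation, as in Ref. [23], to obtain the Hamiltonian

$$
K=\nu(H)\,[H+h(s)-E],\qquad \nu=\tilde f/f . \tag{19}
$$

On $K=0$ it has the same orbits, with time element $dt/\nu$. Since $1/\nu$ is integrable with weight $\tilde f$, Birkhoff's theorem shows that almost every orbit is complete in the new time, and that

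$$
\frac{\int A\,\nu^{-1}dt}{\int\nu^{-1}dt}\longrightarrow\frac{\int_UA\,f\,dz}{\int_Uf\,dz}.
$$

So the flow of (19) is ergodic, and (10) holds exactly without condition (R). The physical motion is Newtonian up to $O(\epsilon)$ for $H\le E_0$. Its speed is rescaled only for $H>E_0$, and the probability of that region can be made as small as we wish.

To summarize, the $q$-canonical distribution, including the BG case, can be derived from a finite autonomous Hamiltonian with no ergodic hypothesis. The distribution is exact at nonzero coupling, the disturbance of Newton's equations is arbitrarily small, and two bath degrees of freedom suffice for any number of particles. The coupling (9) is designed for the proof, and we make no claim about generic couplings. We have not estimated $\kappa_0$, $\epsilon_0$ or the rate of mixing, all of which would be needed to judge the scheme as a numerical method.

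---

[1] C. Tsallis, J. Stat. Phys. **52**, 479 (1988).

[2] A. R. Plastino and A. Plastino, Phys. Lett. A **193**, 140 (1994); M. P. Almeida, Physica A **300**, 424 (2001).

[3] A. B. Adib, A. A. Moreira, J. S. Andrade Jr., and M. P. Almeida, arXiv:cond-mat/0204034.

[4] J. S. Andrade Jr., M. P. Almeida, A. A. Moreira, and G. A. Farias, Phys. Rev. E **65**, 036121 (2002); arXiv:cond-mat/0107231.

[5] S. Nosé, J. Chem. Phys. **81**, 511 (1984); W. G. Hoover, Phys. Rev. A **31**, 1695 (1985).

[6] A. R. Plastino and C. Anteneodo, Ann. Phys. (N.Y.) **255**, 250 (1997); I. Fukuda and H. Nakamura, Phys. Rev. E **65**, 026105 (2002); E. J. Barth, B. B. Laird, and B. J. Leimkuhler, arXiv:cond-mat/0205008; A. Bravetti and D. Tapias, arXiv:1510.03942.

[7] M. Campisi, F. Zhan, P. Talkner, and P. Hänggi, Phys. Rev. Lett. **108**, 250601 (2012); M. Campisi and P. Hänggi, arXiv:1302.6907.

[8] F. Legoll, M. Luskin, and R. Moeckel, Arch. Ration. Mech. Anal. **184**, 449 (2007); Nonlinearity **22**, 1673 (2009).

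[9] L. T. Butler, arXiv:1806.10198; arXiv:2107.06830.

[10] W. G. Hoover, J. C. Sprott, and P. K. Patra, arXiv:1503.06749.

[11] B. Leimkuhler, E. Noorizadeh, and F. Theil, J. Stat. Phys. **135**, 261 (2009).

[12] V. Jakšić and C.-A. Pillet, Acta Math. **181**, 245 (1998).

[13] M. V. Berry and J. M. Robbins, Proc. R. Soc. London A **442**, 659 (1993); C. Jarzynski, Phys. Rev. Lett. **74**, 2937 (1995).

[14] M. Shub and A. Wilkinson, Ergodic Theory Dynam. Systems **20**, 875 (2000).

[15] M. Nassiri and E. R. Pujals, arXiv:1108.6012; J. Paradela, arXiv:2605.15922.

[16] A. Delshams, R. de la Llave, and T. M. Seara, Adv. Math. **217**, 1096 (2008); M. Gidea, R. de la Llave, and T. M. Seara, arXiv:1405.0866.

[17] K. Burns and A. Wilkinson, Ann. of Math. **171**, 451 (2010). See also A. Avila, J. Santamaria, and M. Viana, Astérisque **358**, 13 (2013).

[18] Y. Coudène, Ergodic Theory Dynam. Systems **27**, 109 (2007); Y. Coudène, B. Hasselblatt, and S. Troubetzkoy, arXiv:1406.4015.

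[19] P. Buser, *Geometry and Spectra of Compact Riemann Surfaces* (Birkhäuser, Boston, 1992), Chap. 3.

[20] M. I. Brin and Ya. B. Pesin, Math. USSR Izv. **8**, 177 (1974); M. W. Hirsch, C. C. Pugh, and M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics 583 (Springer, Berlin, 1977).

[21] G. A. Hedlund, Duke Math. J. **2**, 530 (1936).

[22] V. I. Arnold, *Mathematical Methods of Classical Mechanics*, 2nd ed. (Springer, New York, 1989), App. 8; J. Moser, Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II, 1 (1962).

[23] S. D. Bond, B. J. Leimkuhler, and B. B. Laird, J. Comput. Phys. **151**, 114 (1999).
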